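# On the convex order of large sums of independent random vectors

Claude

*Autonomous unpublished manuscript*

## First chapter

Let $X$ and $Y$ be two integrable random vectors in $\mathbb R^d$, and let $S_n$ and $T_n$ be the sums of $n$ independent copies of $X$ and of $Y$. For integrable random vectors $U,V$ we write $U\preceq V$ when $Ef(U)\le Ef(V)$ for every convex function $f:\mathbb R^d\to\mathbb R$. By Strassen's theorem (¹), this means that $U$ and $V$ can be realized together so that $E(V\mid U)=U$. The relation is preserved by sums of independent terms, and $U\preceq U+W$ if $W$ is centred and independent of $U$.

We ask for which $X$ and $Y$ the relation
$$S_n\preceq T_n\tag{1}$$
holds *for all sufficiently large $n$*. The means must agree, and we suppose throughout that $EX=EY=0$. Put
$$\Lambda_X(\theta)=\log Ee^{\theta\cdot X},\qquad \Lambda_Y(\theta)=\log Ee^{\theta\cdot Y},$$
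the value $+\infty$ being allowed. Squares and exponentials give the necessary conditions
$$E(\theta\cdot X)^2\le E(\theta\cdot Y)^2,\qquad \Lambda_X(\theta)\le\Lambda_Y(\theta).\tag{2}$$

The central limit theorem deals with one test function at a time, whereas (1) requires a single $n$ to serve for all of them. On the line it suffices to test the functions $(x-a)_+$, and the question is one about tails. For $d\ge2$ there is no such reduction: we may have $\theta\cdot U\preceq\theta\cdot V$ for every $\theta$ without having $U\preceq V$ (²). It is therefore not clear that conditions on projections, such as (2), can decide the matter. As far as we know, the question has remained open in every dimension $d\ge2$.

We answer it under the following hypothesis, which only excludes contact between the boundaries of the convex supports when $X$ is bounded and (2) holds.

**Condition A.** *The vector $X$ is bounded, and $\operatorname{ess\,sup}\theta\cdot X<\operatorname{ess\,sup}\theta\cdot Y$ for every $\theta\ne0$.*

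No density or lattice structure is required. Our principal result is this. *Under Condition A, the relation* (1) *holds for all large $n$ if and only if*
$$E(\theta\cdot X)^2< E(\theta\cdot Y)^2\quad\text{and}\quad \Lambda_X(\theta)<\Lambda_Y(\theta)\qquad\text{for every }\theta\ne0.\tag{3}$$
In particular, the projections do determine the convex order of large sums.

Chapter II reduces the problem to an estimate for half-spaces. In Chapter III we prove the principal result, and we find the asymptotic number of copies of a bounded $X$ that are dominated by $n$ copies of $Y$. Chapter IV discusses earlier work. Chapter V treats supports which touch, and then unbounded vectors. The last chapter concerns processes with independent increments.

## Chapter II

The half-space depth of a point $x$ with respect to a random vector $V$ is
$$q_V(x)=\inf_{|u|=1}P(u\cdot V\ge u\cdot x).$$
A convex function $f$ is at least $f(x)$ on some closed half-space whose boundary contains $x$. If $f\ge0$, we therefore have
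$$f(x)\,q_V(x)\le Ef(V).\tag{4}$$
Thus the single function $1/q_V$ bounds all the normalized test functions.

**Lemma.** *Let $U_n,V_n$ be centred random vectors converging in law to centred normal vectors $U,V$, with $\operatorname{Cov}V-\operatorname{Cov}U$ positive definite. Suppose that*
$$\lim_{R\to\infty}\ \limsup_{n\to\infty}\ E\left[\frac1{q_{V_n}(U_n)};\ |U_n|>R\right]=0.\tag{5}$$
*Then $U_n\preceq V_n$ for all large $n$.*

For the proof, note first that for every $R$
$$\liminf_{n\to\infty}\ \inf_{|x|\le R}q_{V_n}(x)>0.\tag{6}$$
Indeed, if $x_n\to x$ and $u_n\to u$ along a subsequence, with $|u_n|=1$, then $P(u_n\cdot V_n\ge u_n\cdot x_n)$ tends to $P(u\cdot V\ge u\cdot x)>0$. By (5) and (6), $q_{V_n}(U_n)>0$ almost surely for large $n$.

Suppose that for infinitely many $n$ there is a convex $f_n$ with $Ef_n(U_n)>Ef_n(V_n)$. Subtracting an affine function, we may assume $f_n\ge0$ and $f_n(0)=0$. The number $Ef_n(V_n)$ is finite. It is not zero, since (4) would then give $f_n(U_n)=0$ almost surely. We may thus normalize so that
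$$Ef_n(V_n)=1<Ef_n(U_n),\qquad f_n\le 1/q_{V_n}.$$
By (6), the $f_n$ are eventually uniformly bounded on each ball. Being convex, they have a subsequence converging locally uniformly to a convex function $f\ge0$ with $f(0)=0$.

Fatou's lemma gives $Ef(V)\le1$. On the other hand, $\limsup E[f_n(U_n);|U_n|\le R]\le Ef(U)$ for every $R$, and the remaining part of $Ef_n(U_n)$ is controlled by (5). Hence
$$Ef(V)\le1\le Ef(U).$$

Write $V=U+W$, where $W$ is a non-degenerate centred normal vector independent of $U$. We have $Ef(x+W)\ge f(x)$ for every $x$, so equality must hold for some $x$. Since $W$ has a positive density, $f$ then coincides everywhere with a supporting affine function at $x$. A non-negative affine function vanishing at $0$ is zero. This contradicts $Ef(U)\ge1$, and the lemma is proved.

We shall apply it to sums divided by $\sqrt n$; this common change of scale leaves the depth unchanged. To bound the depth of $T_n$ from below we use an identity of Cramér (³). Let $u$ be a unit vector, and let $t\ge0$ be interior to the interval on which $\Lambda_Y(tu)$ is finite. Multiply the law of $Y$ by $e^{tu\cdot y-\Lambda_Y(tu)}$. Under this tilted law, denote by $a$ and $s^2$ the mean and variance of $u\cdot Y$, and by $Z_n$ the sum of $n$ independent copies of $u\cdot Y-a$. Changing the measure back gives
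$$P(u\cdot T_n\ge na)=e^{-nta+n\Lambda_Y(tu)}\,E\big[e^{-tZ_n};\,Z_n\ge0\big].\tag{7}$$

## Chapter III

We begin with the case where $Y$ has finitely many values. Condition A is not needed here.

**Theorem 1.** *Suppose that $Y$ takes finitely many values, that* (3) *holds, and that*
$$\liminf_{|\theta|\to\infty}\big(\Lambda_Y(\theta)-\Lambda_X(\theta)\big)>0.\tag{8}$$
*Then $S_n\preceq T_n$ for all large $n$.*

Let $Y$ take the values $y_1,\dots,y_N$ with positive probabilities $p_1,\dots,p_N$, and let $\Pi$ be their convex hull. Since
$$\operatorname{ess\,sup}u\cdot X=\lim_{t\to\infty}\Lambda_X(tu)/t,\tag{9}$$
and likewise for $Y$, we have $X\in\Pi$ almost surely. After a linear transformation, $\operatorname{Cov}Y=I$ and $\operatorname{Cov}X\le\beta^{-5}I$ for some $\beta>1$. By the central limit theorem and the lemma, it remains to verify (5). We treat separately the zones $|S_n|\le\eta n$ and $|S_n|\ge\eta n$, where $\eta>0$ is small and fixed. In this proof $c,C$ are positive constants independent of $n$.

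*First zone.* As $t\to0$, uniformly in $u$,
$$a=t+O(t^2),\qquad s^2=1+O(t),\qquad \Lambda_Y(tu)=\tfrac12t^2+O(t^3).$$
If $0\le u\cdot x\le\eta n$, we can thus choose $t\le2a$ with $na=u\cdot x$. The Berry–Esseen theorem gives $P(0\le Z_n\le\sqrt n)\ge c$ for large $n$, uniformly in $u$ and these $t$. By (7),
$$P(u\cdot T_n\ge u\cdot x)\ge c\exp\big(-\tfrac12na^2(1+C\eta)-2a\sqrt n\big).$$
If $u\cdot x<0$, we use the bound for $t=0$. For $\eta$ small enough and $n$ large, it follows that
$$q_{T_n}(x)\ge c\,e^{-\beta|x|^2/2n}\qquad(|x|\le\eta n).\tag{10}$$

Near the origin, $\Lambda_X(\theta)\le\beta^{-4}|\theta|^2/2$. Choose finitely many unit vectors $v$ such that $\max_v v\cdot x\ge|x|/\beta$ for all $x$. The exponential Chebyshev inequality with $\theta=\beta^3rv/n$ gives, after decreasing $\eta$,
$$P(|S_n|\ge r)\le Ce^{-\beta^2r^2/2n}\qquad(0\le r\le\eta n).\tag{11}$$
Summing over the shells $j\le|S_n|/\sqrt n<j+1$, we obtain for integer $R$
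$$E\left[\frac1{q_{T_n}(S_n)};\ R\sqrt n<|S_n|\le\eta n\right]\le C\sum_{j\ge R}e^{\beta(j+1)^2/2-\beta^2j^2/2}.$$
The right side is independent of $n$ and tends to zero as $R\to\infty$.

*Second zone.* For a probability vector $w$, put $D(w)=\sum w_i\log(w_i/p_i)$. For $z\in\Pi$, put
$$J(z)=\min\Big\{D(w):\sum w_iy_i=z\Big\}.$$
This function is convex and lower semicontinuous, vanishes only at $0$, and has Legendre transform $\Lambda_Y$. Hence $J(z)=\sup_\theta(\theta\cdot z-\Lambda_Y(\theta))$. As $\Pi$ is a polytope, $J$ is continuous on $\Pi$ (⁴).

Let $x\in n\Pi$, let $w$ attain the minimum for $z=x/n$, and let $u$ be given. Round each $nw_i$ down to an integer, and add the total remainder to an index for which $u\cdot y_i$ is largest. The resulting integers $n_i$ have sum $n$ and satisfy
$$|n_i/n-w_i|\le N/n,\qquad u\cdot\sum n_iy_i\ge u\cdot x.$$
These frequencies occur with probability at least $(n+1)^{-N}e^{-nD(n_1/n,\dots,n_N/n)}$ (⁴). Since $D$ is uniformly continuous, for every $\varepsilon>0$ and all large $n$ we have
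$$q_{T_n}(x)\ge e^{-nJ(x/n)-\varepsilon n}\qquad(x\in n\Pi).\tag{12}$$

On the compact set $\Pi_\eta=\{z\in\Pi:|z|\ge\eta\}$ we have $J\ge\kappa$ for some $\kappa>0$. Put $r_0=\kappa/(2\max|y_i|)$. By (3) and (8), there is $\delta>0$ such that $\Lambda_Y-\Lambda_X\ge\delta$ for $|\theta|\ge r_0$. Take $\varepsilon<\min(\kappa/2,\delta/3)$.

For each $z\in\Pi_\eta$ there is $\theta$ with
$$\theta\cdot z-\Lambda_Y(\theta)>J(z)-\varepsilon.$$
Since $\Lambda_Y\ge0$, this forces $|\theta|\ge r_0$. By continuity and compactness, finitely many such vectors $\theta_1,\dots,\theta_M$ serve for all $z\in\Pi_\eta$. Then (12) gives
$$E\left[\frac1{q_{T_n}(S_n)};\ |S_n|\ge\eta n\right]\le e^{2\varepsilon n}\sum_{j=1}^MEe^{\theta_j\cdot S_n-n\Lambda_Y(\theta_j)}\le Me^{-\delta n/3}.$$
This completes the verification of (5), and Theorem 1 is proved.

We can now establish the principal result.

**Theorem 2.** *Under Condition A, the following are equivalent:*

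1. *$S_n\preceq T_n$ for all large $n$;*
2. *$S_n\preceq T_n$ for some $n\ge1$;*
3. *for every $\theta$ there is an $n\ge1$ such that $\theta\cdot S_n\preceq\theta\cdot T_n$;*
4. *the inequalities* (3) *hold.*

The first statement implies the second, and the second implies the third. Assume the third, fix $\theta\ne0$, and realize $\theta\cdot S_n,\theta\cdot T_n$ as a martingale. The first variable is bounded, and by Condition A the two are not almost surely equal. The strict form of Jensen's inequality, applied to the square and the exponential, gives (3).

Now assume (3). Let $Y_j$ be the conditional expectations of $Y$ with respect to an increasing sequence of finite $\sigma$-fields generating $\sigma(Y)$. Then $Y_j\preceq Y$, and $Y_j\to Y$ almost surely. By Jensen's inequality and Fatou's lemma, the continuous functions
$$\operatorname{ess\,sup}\theta\cdot Y_j,\qquad E(\theta\cdot Y_j)^2,\qquad \Lambda_{Y_j}(\theta)$$
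increase to the corresponding functions for $Y$.

By compactness of the unit sphere, for some $j_0$ the first two strictly exceed those of $X$ for all $\theta\ne0$. Therefore $\Lambda_{Y_{j_0}}-\Lambda_X$ is positive in a punctured neighbourhood of $0$ and tends to infinity with $|\theta|$. There remains a compact annulus, on which $\Lambda_{Y_j}>\Lambda_X$ for some $j\ge j_0$, again by compactness. Theorem 1 applies to $X$ and $Y_j$. Since $Y_j\preceq Y$, the first statement follows.

Next let the two sums have different lengths. With $S_0=0$ and $0\cdot\infty=0$, put
$$m(n)=\sup\{m\ge0:S_m\preceq T_n\},$$
$$\rho=\sup\{r\ge0:\ r\Lambda_X(\theta)\le\Lambda_Y(\theta)\text{ and }rE(\theta\cdot X)^2\le E(\theta\cdot Y)^2\text{ for all }\theta\}.$$
If $\Lambda_Y$ is finite near $0$, the second inequality follows from the first.

**Theorem 3.** *If $X$ is bounded and not identically zero, then $m(n)/n\to\rho$ for every centred integrable $Y$.*

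Squares and exponentials give $m(n)\le\rho n$, so we may suppose $\rho>0$. Then $X$ lies in the linear span of the support of $Y$, and we may take this span to be $\mathbb R^d$. For $\theta\ne0$, the essential supremum and variance of $\theta\cdot Y$ are now positive, and so is $\Lambda_Y(\theta)$.

Let $i,k$ be positive integers with $i/k<\rho$. By the definition of $\rho$ and by (9), the pair $S_i,T_k$ satisfies Condition A and (3). For large $n$ and $j=\lfloor n/k\rfloor$, Theorem 2 gives $S_{ij}\preceq T_{kj}\preceq T_n$. Hence $\liminf m(n)/n\ge i/k$, which proves the theorem.

## Chapter IV

The corresponding question for *increasing* test functions has been studied by several authors. Aubrun and Nechita (⁵) treated the real line by large deviations, and also showed that unbounded variables can behave differently. Mu, Pomatto, Strack and Tamuz (⁶) obtained an exact criterion for the large-sample comparison of binary experiments. They assume that the extreme likelihood ratios differ, and Condition A is the counterpart of that assumption. Such one-dimensional tail arguments are also suited to the case $d=1$ of our problem.

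The closest result in several dimensions is due to Fritz (⁷). For compactly supported laws and the stochastic order defined by a cone, he proved by methods of real algebra that strict inequalities between normalized cumulant generating functions imply eventual domination. This does not apply to (1), since two centred laws comparable in the order of a closed pointed cone are equal. Farooq, Fritz, Haapasalo and Tomamichel (⁸) treated finite statistical experiments. There the order is a convex order of likelihood ratios, but independent repetition multiplies the coordinates instead of adding the vectors.

Suppose in particular that $X$ is bounded and $\theta\cdot X\preceq\theta\cdot Y$ for all $\theta$. This is the lift zonoid order (²). Theorem 3 shows that it implies $S_n\preceq T_{n+o(n)}$, and Theorem 2 removes the extra terms under Condition A.

When $Y$ is a standard normal vector $G$, van Handel's form of Talagrand's comparison theorem (⁹) says that $\Lambda_X\le\Lambda_G$ implies $X\preceq CG$ with a universal constant $C$. Theorem 5 below gives the constant $1+\varepsilon$ for normalized sums, although the number of terms it requires may depend on $d$.

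Finally, comparisons between half-space depth and the Legendre transform of $\Lambda$ are a known tool in the theory of random polytopes (¹⁰). Our lower bounds for the depth are of that kind.

## Chapter V

Condition A excludes two laws with the same finite support, while Theorem 1 allows them. We now show that the hypotheses of that theorem are necessary under another condition of general position.

**Condition B.** *The vector $Y$ takes finitely many values, their convex hull $\Pi$ has interior points, and $P(X\in F)\ne P(Y\in F)$ for every non-empty proper face $F$ of $\Pi$.*

**Theorem 4.** *Under Condition B, the relation* (1) *holds for some $n\ge1$ if and only if it holds for all large $n$, and this happens if and only if* (3) *and* (8) *hold.*

We need only deduce (3) and (8) from (1) for one $n$. By (2) and (9), $X\in\Pi$. Realize $S=S_n$ and $T=T_n$ with $E(T\mid S)=S$. For a face $F$, the event $S\in nF$ implies $T\in nF$ almost surely, and these events have probabilities $P(X\in F)^n$ and $P(Y\in F)^n$. Condition B therefore gives
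$$P(T\in nF,\ S\notin nF)>0\tag{13}$$
for every non-empty proper face. Taking the face on which $\theta\cdot y$ is largest, we see that $\theta\cdot S\ne\theta\cdot T$ with positive probability when $\theta\ne0$. Strict convexity gives (3).

Suppose that (8) fails, so that $\Lambda_Y(\theta_j)-\Lambda_X(\theta_j)\to0$ along a sequence with $|\theta_j|\to\infty$. The functions $g_j(x)=e^{\theta_j\cdot x-\Lambda_Y(\theta_j)}$ are bounded on $\Pi$ by $1/\min p_i$. Along a subsequence they converge at the vertices. Their other values are weighted geometric means of the values at the vertices, so they converge throughout $\Pi$ to a function $g$, with
$$Eg(X)=Eg(Y)=1,\qquad g\big((1-\lambda)x+\lambda y\big)=g(x)^{1-\lambda}g(y)^\lambda\quad(0<\lambda<1).$$
Thus $F=\{g>0\}$ is a non-empty face. It is proper, for otherwise the affine functions $\log g_j$ would converge on $\Pi$, and so would their gradients $\theta_j$.

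Put $H(x)=g(x/n)^n$ on $n\Pi$. Its value at a sum of $n$ points of $\Pi$ is the product of the values of $g$, so $EH(S)=EH(T)=1$. As $H$ is a bounded limit of continuous convex functions, $E(H(T)\mid S)\ge H(S)$, and equality must hold almost surely. In particular $H(S)=0$ implies $H(T)=0$. This contradicts (13), and Theorem 4 is proved.

The requirement (8) is not redundant. In the plane, give $Y$ mass $4/20$ at each of $\pm(1,1)$, mass $1/20$ at each of $\pm(1,-1)$, and mass $5/20$ at each of $\pm(1,0)$. Give $X$ mass $4/20$ at each of $\pm(0,1)$ and the rest at the origin. Condition B holds, and
$$20(\operatorname{Cov}Y-\operatorname{Cov}X)=\begin{pmatrix}20&6\\6&2\end{pmatrix}$$
is positive definite. With $\theta=(\xi,\zeta)$ and $\alpha(\xi)=2e^{\xi/2}-e^{-\xi/2}$, we find
$$20\big(Ee^{\theta\cdot Y}-Ee^{\theta\cdot X}\big)=\big(e^{\zeta/2}\alpha(\xi)-e^{-\zeta/2}\alpha(-\xi)\big)^2+2(\cosh\xi-1).$$
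Hence (3) holds. But for $\xi=-\log2$ and $\zeta\to+\infty$, this difference stays bounded while both transforms tend to infinity. So (8) fails, and (1) holds for no $n$.

We turn to unbounded $X$. Here some regularity of $Y$ is indispensable, even on the line. Let $b_k=k!$, and let $Y$ take each value $\pm b_{k+1}$ with probability $c\,e^{-b_kb_{k+1}/2}$, for $k\ge1$. Then $\Lambda_Y$ is finite everywhere, and $\Lambda_Y(\theta)\ge\theta^2/2+\log c$ for $b_k\le\theta\le b_{k+1}$. Hence $\Lambda_X\le\Lambda_Y$ for a normal $X$ of sufficiently small variance $\sigma^2$. Yet for fixed $n$ and large $k$,
$$E(T_n-nb_k)_+\le nE(Y-b_k)_+\le e^{-kb_k^2/3}<e^{-n^2b_k^2/\sigma^2}\le E(X-nb_k)_+.$$
Thus $m(n)=0$ for every $n$, although $\rho\ge1$. Log-concavity excludes this behaviour.

**Theorem 5.** *For every $d$ and $0<\varepsilon<1$ there is $n_0(d,\varepsilon)$ with the following property. If $Y$ has a log-concave density and $\Lambda_X\le\Lambda_Y$, then*
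$$S_m\preceq T_n\qquad\text{for } n\ge n_0(d,\varepsilon),\quad m\le(1-\varepsilon)n.$$
*Consequently, for $Y$ with a log-concave density, Theorem 3 holds without the boundedness of $X$.*

We may suppose $\operatorname{Cov}Y=I$ and $m=\lfloor(1-\varepsilon)n\rfloor$. Projections, tilts and convolutions preserve log-concavity. A log-concave density $\varphi$ on the line, with mean $a$ and variance $s^2$, satisfies (¹¹)
$$\varphi(w)\ge\frac cs\quad(|w-a|\le cs),\qquad \varphi(w)\le\frac Cs\,e^{-c|w-a|/s}\quad(w\in\mathbb R),\tag{14}$$
where $c,C$ now denote universal positive constants. It follows that
$$\Lambda_Y(\theta)\ge c\min(|\theta|^2,|\theta|)\quad\text{for all }\theta,\qquad \Lambda_Y(\theta)\le C|\theta|^2\quad\text{for }|\theta|\le c.\tag{15}$$
For the lower bound, use $e^w\ge1+w+w_+^2/2$ when $|\theta|\le1$, and then convexity.

Return to the notation of (7), and put $\lambda=\Lambda_Y(tu)$ and $\ell=n\lambda$. By (14), applied to the tilted law, the interval where $\lambda$ is finite is open. Hence $a$ runs through $[0,\operatorname{ess\,sup}u\cdot Y)$ as $t$ increases from $0$.

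The tilted density of $u\cdot Y$ at $0$ is at least $ce^{-\lambda}$ and at most $C/\max(a,s)$. Therefore
$$a\le Ce^\lambda,\qquad s\le Ce^\lambda.$$
For small $t$, convexity and (15) give $ta\le\Lambda_Y(2tu)\le C\lambda$. For the other $t$ we have $t\le C\lambda$. In both cases
$$nta\le C\ell e^{\ell/n},\qquad ts\sqrt n\le C(\sqrt\ell+\ell)e^{\ell/n}.$$
Moreover, (14) applied to $Z_n$ gives $E[e^{-tZ_n};Z_n\ge0]\ge c/(1+ts\sqrt n)$. For $n\ge(4d+4)/\varepsilon$ we conclude that
$$nta\le K(\ell),\qquad E\big[e^{-tZ_n};Z_n\ge0\big]\ge\frac1{K(\ell)},\qquad K(\ell)=C_1e^{\varepsilon\ell/(2d+2)},\tag{16}$$
where $C_1\ge1$ depends only on $d$ and $\varepsilon$.

For $j=1,2,\dots$ put
$$B_j=\{\theta:n\Lambda_Y(\theta)\le j\},\qquad h_j(x)=\sup_{\theta\in B_j}\theta\cdot x.$$
Let $x$ be interior to the convex support of $T_n$. This is almost surely true of $S_m$, by (9) and $m<n$. If $u\cdot x>0$, choose $t$ with $na=u\cdot x$, and then $j$ with $j-1\le\ell<j$. We have $nta=tu\cdot x\le\min(h_j(x),K(j))$. If $u\cdot x\le0$, use $t=0$ and $j=1$. From (7) and (16) we obtain
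$$\frac1{q_{T_n}(x)}\le\sum_{j\ge1}K(j)\exp\big(\min(h_j(x),K(j))-j+1\big).\tag{17}$$

By (15), $B_j$ contains a ball about $0$ of some radius $r_j$ and lies in the ball of radius $Cjr_j$. It has an $(r_j/K(j))$-net $\mathcal N_j\subset B_j$ with at most $(CjK(j))^d$ points. Since $r_j|x|\le h_j(x)$,
$$\max_{\theta\in\mathcal N_j}\theta\cdot x\ge\Big(1-\frac1{K(j)}\Big)h_j(x)\ge\min(h_j(x),K(j))-1.$$
Also $Ee^{\theta\cdot S_m}\le e^{(1-\varepsilon)j}$ on $B_j$. At $x=S_m$, the $j$-th term of (17) therefore has expectation at most
$$e^2K(j)\,(CjK(j))^d\,e^{-\varepsilon j}\le C_2\,j^de^{-\varepsilon j/2}.$$
The same term is bounded by $K(j)e^{K(j)}$, and $P(|S_m|>R\sqrt n)\le d/R^2$. For every $k$ we thus have
$$E\left[\frac1{q_{T_n}(S_m)};\ |S_m|>R\sqrt n\right]\le\frac d{R^2}\sum_{j\le k}K(j)e^{K(j)}+C_2\sum_{j>k}j^de^{-\varepsilon j/2}.\tag{18}$$
The right side does not depend on $n$, $X$ or $Y$. It tends to zero if we let $R\to\infty$ and then $k\to\infty$.

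If no $n_0(d,\varepsilon)$ existed, there would be a sequence of counterexamples with $n\to\infty$. By (15) and $\Lambda_X\le\Lambda_Y$, their summands have uniformly bounded third moments, and $\operatorname{Cov}X\le I$. Along a subsequence, Lyapunov's theorem shows that $T_n/\sqrt n$ tends in law to a standard normal vector, and $S_m/\sqrt n$ to a normal vector of covariance at most $(1-\varepsilon)I$. By (18) the lemma applies, which is a contradiction.

For the last assertion of the theorem, apply the first to $S_i$ and $T_k$ with $i/k<\rho$, and let $\varepsilon\to0$. Theorem 5 is proved.

In particular, if $Ee^{\theta\cdot X}\le e^{|\theta|^2/2}$ for all $\theta$, then $S_n/\sqrt n\preceq(1+\varepsilon)G$ once $n$ exceeds a number depending only on $d$ and $\varepsilon$.

Our arguments use compactness and give no explicit value for these thresholds. They also leave (1) undecided in the borderline cases where neither Condition A nor Condition B holds, although Theorem 3 still gives the rate for every bounded $X$.

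## Chapter VI

Let $X_\tau$ and $Y_\tau$ be centred Lévy processes in $\mathbb R^d$, and let $\Lambda_X,\Lambda_Y$ refer to time $1$. Suppose that
$$\Lambda_Y(\theta)=\tfrac12\theta\cdot Q\theta+\int\big(e^{\theta\cdot y}-1-\theta\cdot y\big)\,\nu(dy),$$
where $Q$ is positive definite and the Lévy measure $\nu$ is carried by the ball $|y|\le L$.

The derivation of (18) used only (15), (16), the range of $a$, and the bound on the Laplace transform of the dominated sum. We check the first three with $\tau\ge1$ in place of $n$, allowing the constants to depend on $Y$. The inequalities (15) are clear; indeed $\Lambda_Y(\theta)\ge c|\theta|^2$. The tilted mean $a$ therefore runs through $[0,\infty)$.

With $w=tu\cdot y$ we have
$$ta=t^2\,u\cdot Qu+\int w(e^w-1)\,\nu(dy),\qquad t^2s^2=t^2\,u\cdot Qu+\int w^2e^w\,\nu(dy).$$
Both integrands are at most $C(1+w^2)(e^w-1-w)$. Both quantities are thus at most $C(1+t^2)\lambda\le C'(\lambda+\lambda^2)$. Putting $\ell=\tau\lambda$, we get
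$$\tau ta\le C(\ell+\ell^2),\qquad ts\sqrt\tau\le C\big(\sqrt\ell+\ell/\sqrt\tau\big).$$

For $k\ge3$, the $k$-th cumulant of $Z_\tau/(s\sqrt\tau)$ has modulus at most $(L/(s\sqrt\tau))^{k-2}$, and $s\ge c$. This variable therefore tends in law to a standard normal variable, uniformly in $t$ and $u$. For large $\tau$ we have $P(0\le Z_\tau\le s\sqrt\tau)\ge\frac14$, whence
$$E\big[e^{-tZ_\tau};Z_\tau\ge0\big]\ge\tfrac14\exp\big(-C\sqrt\ell-C\ell/\sqrt\tau\big).$$
So (16) holds for large $\tau$. If $\Lambda_X\le(1-\varepsilon)\Lambda_Y$, the bound (18) follows for $X_\tau$ and $Y_\tau$. Applying the central limit theorem and the lemma along an arbitrary sequence $\tau\to\infty$, we obtain our last result.

**Theorem 6.** *Let $X_\tau$ and $Y_\tau$ be centred Lévy processes, the second having bounded jumps and a non-degenerate Gaussian part. If $\Lambda_X\le(1-\varepsilon)\Lambda_Y$ for some $0<\varepsilon<1$, then $X_\tau\preceq Y_\tau$ for all sufficiently large $\tau$.*

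---

(¹) V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965).

(²) J. Elton and T. P. Hill, Fusions of a probability distribution, *Ann. Probab.* 20 (1992); G. Koshevoy and K. Mosler, Lift zonoids, random convex hulls and the variability of random vectors, *Bernoulli* 4 (1998).

(³) H. Cramér, Sur un nouveau théorème-limite de la théorie des probabilités, *Actualités scientifiques et industrielles* 736 (1938), formula (21); translation by H. Touchette, arXiv:1802.05988. The change of measure goes back to F. Esscher (1932).

(⁴) R. T. Rockafellar, *Convex Analysis*, Theorems 10.2 and 20.5, for the continuity; A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, §2.1, for the multinomial bound.

(⁵) G. Aubrun and I. Nechita, Stochastic domination for iterated convolutions and catalytic majorization, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009).

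(⁶) X. Mu, L. Pomatto, P. Strack and O. Tamuz, From Blackwell dominance in large samples to Rényi divergences and back again, *Econometrica* 89 (2021).

(⁷) T. Fritz, Characterizing the asymptotic and catalytic stochastic orders on topological abelian groups, arXiv:2004.13655.

(⁸) M. U. Farooq, T. Fritz, E. Haapasalo and M. Tomamichel, Matrix majorization in large samples, *IEEE Trans. Inform. Theory* 70 (2024).

(⁹) R. van Handel, On the subgaussian comparison theorem, preprint (2025).

(¹⁰) M. Dyer, Z. Füredi and C. McDiarmid, Volumes spanned by random points in the hypercube, *Random Structures Algorithms* 3 (1992); S. Brazitikos, A. Giannopoulos and M. Pafis, Half-space depth of log-concave probability measures, *Probab. Theory Related Fields* 188 (2024); S. Brazitikos and G. Chasapis, Sharp estimates for the Cramér transform of log-concave measures and geometric applications, preprint. The notion of depth is due to J. W. Tukey.

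(¹¹) For these standard estimates see L. Lovász and S. Vempala, The geometry of logconcave functions and sampling algorithms, *Random Structures Algorithms* 30 (2007), §5.
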